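\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of stability for balanced dictatorships in $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ellis, Filmus and Friedgut proved that a balanced Boolean function on $S_n$ which is close to a linear function is close to a dictatorship. We give a short, self-contained proof, using only the Cauchy--Schwarz inequality and counting. The variance of a linear function is a sum of contributions from the $2\times 2$ submatrices of its coefficient matrix. We show that two such submatrices, sampled in proportion to their contributions, nearly always share a row or a column, and deduce that a single row or column accounts for nearly all of the variance.

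If a family of measure $c$ is at squared distance $\epsilon$ from the linear functions, and $\eta=\min\{c,1-c\}$, the argument finds a dictatorship within $O(\epsilon/\eta+1/n)$ of it. This improves on the original bound. For $\eta\geq 1024/n$ it gives the sharp bound $O(\epsilon/\eta)$, which is due to Filmus.\\

\textbf{Keywords:} Boolean functions, stability, symmetric group.
\end{abstract}

\section{Introduction}

\subsection{Background}

For $i,j\in[n]=\{1,\ldots,n\}$, the \emph{1-coset} $T_{ij}$ consists of the permutations $\pi\in S_n$ with $\pi(i)=j$. The characteristic functions of the 1-cosets span a space $U_1$, whose members are called \emph{linear}. In Fourier terms, $U_1$ is the part of $\mathbb{R}^{S_n}$ belonging to the partitions $(n)$ and $(n-1,1)$, but our proof makes no use of this. A \emph{dictatorship} is a family of the form $\{\pi:\pi(i)\in Z\}$ or $\{\pi:\pi^{-1}(i)\in Z\}$, where $i\in[n]$ and $Z\subset[n]$. We allow $Z=\emptyset$ and $Z=[n]$.

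Ellis, Friedgut and Pilpel \cite{EFP} showed that the dictatorships are the only families with a linear characteristic function. Ellis, Filmus and Friedgut then asked what happens when the characteristic function is merely close to $U_1$, in analogy with the Friedgut--Kalai--Naor (FKN) theorem for the discrete cube \cite{FKN}. They treated families of measure $O(1/n)$ in \cite{EFF1}, and balanced families in \cite{EFF2}, whose main result is the following.

\begin{theorem}[Ellis, Filmus, Friedgut]\label{thm:EFF}
Let $\cF\subset S_n$ have size $c\cdot n!$, where $0<c<1$, and put $\eta=\min\{c,1-c\}$. Let $f=2\chi_\cF-1$, let $f_1$ be its orthogonal projection onto $U_1$, and let $\epsilon=\EE[(f-f_1)^2]$. Then some union $\cG$ of $dn$ disjoint 1-cosets satisfies
\[
|d-c|=O\left(\epsilon^{1/7}+n^{-1/3}\right)
\quad\text{and}\quad
\frac{|\cF\triangle\cG|}{n!}=O\left(\frac{\epsilon^{1/7}+n^{-1/3}}{\eta}\right).
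\]
\end{theorem}

We know of two earlier proofs. The one in \cite{EFF2} uses random restrictions and the Berry--Esseen theorem to show that most permutations meet exactly one large entry of the coefficient matrix of $f_1$. An induction on $n$ then places most of the large entries in one row or column. Further arguments handle $c\neq 1/2$ and very small $\epsilon$.

The second proof is due to Filmus \cite{Filmus}. He applies the FKN theorem on random subcubes of $S_n$ in order to round the coefficients to a sparse integer matrix. He then changes the representation so that a random permutation avoids its support with constant probability. This leads to an approximation by a union of mostly disjoint 1-cosets, and finally to a dictatorship at distance $O(\epsilon/\eta)$ \cite[Theorem 1.5]{Filmus}, a bound which he shows to be tight.

The aim of this paper is a simpler proof of Theorem~\ref{thm:EFF}. It consists of four short lemmas and treats all $c$ at once. It needs no form of the FKN theorem, no hypercontractivity, no normal approximation and no induction, and it never has to determine approximate values for individual coefficients.

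Several ingredients come from earlier work. The restrictions in Section~\ref{sec:restrictions}, which split $f_1$ into two independent pieces, are those of \cite{EFF2}, as is the plan of looking for a dominant row or column. The alternating sums over $2\times2$ submatrices appear in \cite{Filmus}, as the coefficients of $f_1$ on subcubes. Lemma~\ref{lem:matrix}(a) is a form of Hoeffding's variance formula \cite{Hoeffding}. Lemma~\ref{lem:two} is a variant of known inequalities for sums of independent random variables, due to Rubinstein and Safra \cite{RS} and to Jendrej, Oleszkiewicz and Wojtaszczyk \cite{JOW}. Its proof uses the device, going back to \cite{FKN}, of squaring the linear function. Lemma~\ref{lem:line} is a weighted version of the standard argument that an intersecting family with small codegrees is a star. What is new, as far as we know, is the inequality in Lemma~\ref{lem:disjoint}, and the observation that it leads directly to the theorem.

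In the rest of this section we fix notation, state the result and sketch the argument. Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:iso} records a consequence for the transposition graph.

\subsection{Notation}

All probability spaces are finite, and sets of permutations or bijections carry the uniform measure. We write $\EE$ for expectation, $\VV$ for variance, $\langle g,h\rangle=\EE[gh]$ and $\|g\|=\langle g,g\rangle^{1/2}$. The characteristic function of $\cF$ is $\chi_\cF$, and the complement of $X\subset[n]$ is $\overline{X}$. Constants implied by $O(\cdot)$ are absolute.

A \emph{line} is one of the $n$ rows or $n$ columns of an $n\times n$ matrix. A \emph{rectangle} is a set of four lines, two of them rows and two of them columns. In particular, two rectangles are \emph{disjoint} if they have no row and no column in common.

\subsection{Main result}

We prove the following stronger form of Theorem~\ref{thm:EFF}.

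\begin{theorem}\label{thm:main}
Let $\cF,c,\eta,\epsilon$ be as in Theorem~\ref{thm:EFF}.
\begin{enumerate}[(a)]
\item If $\eta\geq 1024/n$, then there is a dictatorship $\cD$ with $|\cF\triangle\cD|/n!=O(\epsilon/\eta)$.
\item For every $\eta$, there is a union $\cG$ of $\lfloor cn\rfloor$ disjoint 1-cosets with $|\cF\triangle\cG|/n!=O(\epsilon/\eta+1/n)$.
\end{enumerate}
\end{theorem}

Since $\epsilon\leq\|f\|^2=1$, part (b) implies Theorem~\ref{thm:EFF}, with $|d-c|<1/n$.

Put $\sigma^2=\VV[f_1]$. The constant functions lie in $U_1$, so $\sigma^2=\VV[f]-\epsilon=4c(1-c)-\epsilon\geq 2\eta-\epsilon$. Until the last step of the proof we assume that $\epsilon<\eta$ and $\eta\geq 1024/n$, the other cases being trivial. Thus
\begin{equation}\label{eq:assumption}
\frac{1024}{n}\leq\eta\leq\sigma^2\leq 1,
\end{equation}
and in particular $n\geq 1024$. No attempt is made to optimize constants.

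\subsection{Proof overview}

Write $f_1(\pi)=\sum_i a_{i\pi(i)}$, and give each rectangle a weight, namely the square of the alternating sum of its four corner entries. As an example, the dictatorship $\{\pi:\pi(1)\in Z\}$ can be represented by
\[
\begin{pmatrix}
1&\cdots&1&-1&\cdots&-1\\
0&\cdots&0&0&\cdots&0\\
\vdots&&\vdots&\vdots&&\vdots\\
0&\cdots&0&0&\cdots&0
\end{pmatrix}.
\]
Here every rectangle of positive weight contains row 1. We show that the general case is approximately the same.

\paragraph{Part 1 (Sections \ref{sec:matrix}--\ref{sec:restrictions}).}
Condition on $\pi(X)=Y$, for random sets $X,Y$ of size about $n/2$. Then $f_1$ becomes a sum of two independent pieces, and the variance of each is proportional to the total weight of the rectangles in its block. Since $f_1$ is nearly $\pm1$-valued, the product of the two variances is $O(\epsilon)$ on average. This product counts pairs of disjoint rectangles, so such pairs are rare.

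\paragraph{Part 2 (Sections \ref{sec:lines}--\ref{sec:culmination}).}
It follows that one line, say row 1, belongs to nearly all the rectangles, counted by weight. Fixing $\pi(1)$ removes these rectangles, and with them nearly all the variance of $f_1$. Hence $f$ is close to a function of $\pi(1)$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Matrix representation}\label{sec:matrix}

Fix any real matrix $(a_{ij})$ such that $f_1(\pi)=\sum_i a_{i\pi(i)}$ for all $\pi\in S_n$. The \emph{weight} of the rectangle $R$ with rows $i,i'$ and columns $j,j'$ is
\[
w(R)=(a_{ij}-a_{ij'}-a_{i'j}+a_{i'j'})^2 .
\]
Let $W(X,Y)$ be the total weight of the rectangles whose rows lie in $X$ and whose columns lie in $Y$, and let $W=W([n],[n])$.

\begin{lemma}\label{lem:matrix}
\leavevmode
\begin{enumerate}[(a)]
\item If $|X|=|Y|=k\geq2$ and $\alpha\colon X\to Y$ is a random bijection, then
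\[
\VV\Big[\sum_{i\in X}a_{i\alpha(i)}\Big]=\frac{W(X,Y)}{k^2(k-1)}.
\]
In particular, $W=n^2(n-1)\sigma^2$.
\item Every rectangle has weight at most $16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant to a line of the submatrix $X\times Y$ affects neither the variance nor the weights of its rectangles. After subtracting the row means and then the column means, we may therefore assume that every line of the submatrix sums to zero. Then $h=\sum_{i\in X}a_{i\alpha(i)}$ has mean zero, and
\begin{equation}\label{eq:conditional}
\EE[h\mid\alpha(i)=j]=a_{ij}+\frac{1}{k-1}\sum_{i'\neq i,\ j'\neq j}a_{i'j'}=\frac{k}{k-1}\,a_{ij},
\end{equation}
where row indices range over $X$ and column indices over $Y$. Consequently
\[
\VV[h]=\sum_{i,j}\frac{a_{ij}}{k}\,\EE[h\mid\alpha(i)=j]=\frac{1}{k-1}\sum_{i,j}a_{ij}^2 .
\]
On the other hand,
\[
4W(X,Y)=\sum_{i,i',j,j'}(a_{ij}-a_{ij'}-a_{i'j}+a_{i'j'})^2=4k^2\sum_{i,j}a_{ij}^2,
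\]
because each cross term sums to zero. This proves (a).

For (b), take $X=Y=[n]$ above, so that $h=f_1-\EE f$. As $f-f_1$ is orthogonal to $\chi_{T_{ij}}$, equation \eqref{eq:conditional} reads $a_{ij}=\frac{n-1}{n}(\EE[f\mid T_{ij}]-\EE f)$. All the entries thus lie in one interval of length $2$, and so every alternating sum is at most $4$ in absolute value.
\end{proof}

\subsection{Sums of two independent pieces}

The next lemma says that if a sum of two independent random variables is nearly $\pm1$-valued, then one of them is nearly constant.

\begin{lemma}\label{lem:two}
Let $x,y$ be independent, let $F=F(x,y)$ take values in $\{\pm1\}$, and let $G=G_1(x)+G_2(y)$. If $G_1,G_2$ have standard deviations $s_1,s_2$, then
\[
s_1s_2\leq(3+s_1)\,\|F-G\|.
\]
\end{lemma}

\begin{proof}
Put $e=\|F-G\|$ and $m=\EE F$, and define
\[
U=\EE[F\mid x]-m,\qquad V=\EE[F\mid y]-m,\qquad L=m+U+V.
\]
Note that $|L|\leq 3$ and $\|V\|\leq1$. The difference $F-L$ is orthogonal to all functions of $x$ and to all functions of $y$, hence to $L-G$, and so $\|F-L\|\leq e$. Since $U,V$ are independent with mean zero, we have $\EE[L^2UV]=2\|U\|^2\|V\|^2$ and $\EE[F^2UV]=\EE[UV]=0$. By Cauchy--Schwarz,
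\[
2\|U\|^2\|V\|^2=\EE[(L-F)(L+F)UV]\leq 4e\,\|UV\|=4e\,\|U\|\|V\|,
\]
so $\|U\|\|V\|\leq 2e$.

The function $G_1-\EE G_1-U=\EE[G-F\mid x]-\EE[G-F]$ has norm at most $e$. Hence $s_1\leq\|U\|+e$, and likewise $s_2\leq\|V\|+e$. Therefore
\[
s_1s_2\leq s_1\|V\|+s_1e\leq\|U\|\|V\|+e\|V\|+s_1e\leq(3+s_1)e.\qedhere
\]
\end{proof}

\subsection{Random restrictions}\label{sec:restrictions}

From now on, $R$ and $R'$ are independent random rectangles, each drawn from the probability distribution $w(\cdot)/W$. Let
\[
\delta=\Pr[R\cap R'=\emptyset].
\]
The following inequality is the heart of the proof.

\begin{lemma}\label{lem:disjoint}
We have $\delta\leq 196\,\epsilon/\sigma^4$.
\end{lemma}

\begin{proof}
Let $k=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$. For $k$-sets $X,Y\subset[n]$, let $T_{X,Y}=\{\pi\in S_n:\pi(X)=Y\}$. On $T_{X,Y}$, the maps $\pi|_X$ and $\pi|_{\overline X}$ are independent random bijections, and $f_1$ is the sum of $\sum_{i\in X}a_{i\pi(i)}$ and $\sum_{i\in\overline X}a_{i\pi(i)}$. By Lemma~\ref{lem:matrix}, these two pieces have variances
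\[
s_1^2=\frac{W(X,Y)}{k^2(k-1)},\qquad s_2^2=\frac{W(\overline X,\overline Y)}{l^2(l-1)}.
\]
Since $W(X,Y)\leq W\leq n^2(n-1)$, we have $s_1^2\leq 12$, so $s_1\leq4$. Lemma~\ref{lem:two} gives
\[
s_1^2s_2^2\leq 49\,\EE[(f-f_1)^2\mid T_{X,Y}].
\]
Now choose $X,Y$ uniformly and independently. For each $X$ the sets $T_{X,Y}$ partition $S_n$ into equal parts, so $\EE[s_1^2s_2^2]\leq49\epsilon$.

We can also compute this expectation exactly. The product $W(X,Y)W(\overline X,\overline Y)$ is a sum of terms $w(R_1)w(R_2)$ over ordered pairs of disjoint rectangles. Any given disjoint pair occurs with probability $p^2$, where
\[
p=\frac{k(k-1)\,l(l-1)}{n(n-1)(n-2)(n-3)},
\]
and the sum of $w(R_1)w(R_2)$ over all disjoint pairs is $\delta W^2=\delta n^4(n-1)^2\sigma^4$. Hence
\[
49\epsilon\geq\EE[s_1^2s_2^2]=\frac{p^2\,\delta W^2}{k^2(k-1)\,l^2(l-1)}
=\frac{n^2(k-1)(l-1)}{(n-2)^2(n-3)^2}\,\delta\sigma^4\geq\frac{\delta\sigma^4}{4},
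\]
where the last step uses $k-1\geq l-1\geq(n-3)/2$.
\end{proof}

\subsection{A dominant line}\label{sec:lines}

We next show that if $R$ and $R'$ usually meet, then they usually meet in one fixed line.

\begin{lemma}\label{lem:line}
There is a line $\ell$ with $\Pr[\ell\notin R]\leq16\delta$.
\end{lemma}

\begin{proof}
We may assume that $\delta\leq1/2$. Let $\ell$ be a line maximizing $\rho=\Pr[\ell\in R]$. A fixed rectangle meets $R$ with probability at most $4\rho$, so $1-\delta\leq4\rho$, and $\rho\geq1/8$.

Two distinct lines lie together in at most $(n-1)^2$ rectangles. By Lemma~\ref{lem:matrix} and \eqref{eq:assumption}, the probability that both belong to $R$ is at most
\[
\frac{16(n-1)^2}{W}\leq\frac{16}{n\sigma^2}\leq\frac1{64}.
\]
So for each value of $R'$ not containing $\ell$, the probability that $R$ contains $\ell$ but none of the four lines of $R'$ is at least $\rho-4/64\geq1/16$. It follows that $\delta\geq\Pr[\ell\notin R']/16$.
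\end{proof}

\subsection{Culmination of the proof}\label{sec:culmination}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One of the dictatorships $\emptyset,S_n$ differs from $\cF$ on a set of measure $\eta$. This proves (a) when $\epsilon\geq\eta$, so for (a) we may assume \eqref{eq:assumption}.

Let $\ell$ be the line given by Lemma~\ref{lem:line}. Replacing every permutation by its inverse transposes the matrix, so we may assume that $\ell$ is a row, say row $i$. The rectangles not containing row $i$ have total weight at most $16\delta W$. Hence, by Lemma~\ref{lem:matrix}(a), for every $j$,
\[
\VV[f_1\mid T_{ij}]=\frac{W([n]\setminus\{i\},[n]\setminus\{j\})}{(n-1)^2(n-2)}
\leq\frac{16\delta\,n^2\sigma^2}{(n-1)(n-2)}\leq32\,\delta\sigma^2 .
\]
The function $\phi=\EE[f_1\mid\pi(i)]$ therefore satisfies $\|f_1-\phi\|^2\leq32\delta\sigma^2$. As $\phi\in U_1$, Lemma~\ref{lem:disjoint} and \eqref{eq:assumption} give
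\[
\|f-\phi\|^2=\epsilon+\|f_1-\phi\|^2\leq\epsilon+\frac{32\cdot196\,\epsilon}{\sigma^2}\leq\frac{6273\,\epsilon}{\eta}.
\]
The family $\cD=\{\pi:\phi(\pi)>0\}$ is a dictatorship, and $|f-\phi|\geq1$ on $\cF\triangle\cD$. So $|\cF\triangle\cD|/n!\leq 6273\,\epsilon/\eta$, proving (a).

For (b), note that there is always a dictatorship $\cD$ with $\Delta:=|\cF\triangle\cD|/n!=O(\epsilon/\eta+1/n)$: use (a) if $\eta\geq1024/n$, and take $\emptyset$ or $S_n$ otherwise. It is a union of $t$ of the $n$ disjoint 1-cosets belonging to some line, where $|t/n-c|\leq\Delta$. Add or remove 1-cosets of that line until there are exactly $\lfloor cn\rfloor$. This alters a set of measure at most $\Delta+1/n$, so the resulting family $\cG$ satisfies $|\cF\triangle\cG|/n!\leq2\Delta+1/n$.
\end{proof}

\section{Isoperimetry in the transposition graph}\label{sec:iso}

The application given in \cite{EFF2} concerns the graph on $S_n$ in which $\pi$ is adjacent to $\tau\pi$ for each transposition $\tau$. Write $\partial\cA$ for the set of edges leaving $\cA$, and $\Lambda$ for the Laplacian. By the eigenvalue computation of Diaconis and Shahshahani \cite{DS}, for $n\geq4$ the operator $\Lambda$ vanishes on the constants, is multiplication by $n$ on the functions in $U_1$ of mean zero, and has all its eigenvalues on $U_1^\perp$ at least $2n-2$. In particular, a family of measure $c$ has $|\partial\cA|\geq(1-c)n|\cA|$.

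A stability version of this inequality with linear error is stated in \cite{EFF2} for $c$ bounded away from $0$ and $1$, by appeal to an additional perturbation argument. It also follows from \cite{Filmus}. Theorem~\ref{thm:main}(a) yields it directly.

\begin{corollary}
Let $\cA\subset S_n$ have size $c\cdot n!$, where $1024/n\leq c\leq1/2$. If $|\partial\cA|\leq(1-c+\gamma)n|\cA|$, then $|\cA\triangle\cD|/n!=O(\gamma)$ for some dictatorship $\cD$.
\end{corollary}

\begin{proof}
Define $\epsilon$ as before, with $\cF=\cA$. The component of $\chi_\cA$ in $U_1^\perp$ has squared norm $\epsilon/4$, so
\[
nc(1-c+\gamma)\geq\frac{|\partial\cA|}{n!}=\langle\chi_\cA,\Lambda\chi_\cA\rangle\geq n\Big(c(1-c)-\frac\epsilon4\Big)+(2n-2)\frac\epsilon4 .
\]
Thus $\epsilon\leq 4nc\gamma/(n-2)\leq8c\gamma$. Now apply Theorem~\ref{thm:main}(a), with $\eta=c$.
\end{proof}

\section{Conclusion}

\subsection*{Remarks and open questions}

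The hypothesis $\eta\geq1024/n$ matters only in Lemma~\ref{lem:line}, where it prevents a row and a column from sharing much of the weight. Such sharing does occur for smaller families: if $\cF=T_{11}$, every rectangle of positive weight contains both row 1 and column 1. In this range Theorem~\ref{thm:EFF} is trivial, but the results of \cite{EFF1} and \cite{Filmus} are not, and we have not reproved them. Nor have we reproved the approximation within $O(\epsilon)$ by a union of mostly disjoint 1-cosets, which is the main theorem of \cite{Filmus}. It would be interesting to know whether weighted rectangles give a short proof of that theorem too.

A second question is whether the method extends to higher degree. Filmus \cite[Conjecture 1.8]{Filmus} conjectured that a balanced Boolean function on $S_n$ which is $\epsilon$-close to degree $d$ is $O(\epsilon)$-close to a Boolean function of degree $d$. The natural analogue of Lemma~\ref{lem:disjoint} would come from restrictions with more than two blocks.

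\end{document}
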